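\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb R^n}
\newcommand{\zz}{\mathbb Z}
\newcommand{\vz}{\varphi}
\newcommand{\az}{\alpha}
\newcommand{\lz}{\lambda}
\newcommand{\oz}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\cp}{\mathcal P}
\newcommand{\cd}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\WD}{\mathbb{WD}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Exact Ranges in Real-Variable Characterizations\\
of Musielak-Orlicz Hardy Spaces}
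\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vz$ be a growth function on $\rn\times[0,\infty)$. Liang, Huang and Yang
characterized the Musielak-Orlicz Hardy space $H^\vz(\rn)$ by the
Littlewood-Paley $g_\lz^*$-function for $\lz>2q(\vz)/i(\vz)$. We find the exact
range of $\lz$ for every $\vz$. The characterization holds if and only if
$\lz>2d(\vz)/n$, where $d(\vz)$ is defined by an explicit doubling condition.
In particular, it always fails at the critical index. We also give a necessary
and sufficient condition for the weak type estimate, including at that index,
and prove the same results for the Peetre maximal function. Moreover, on a ball
quasi-Banach function space, with no assumption on maximal operators, the
$\lz$ for which $g_\lz^*$ is controlled by the area function are shown to form
an open half-line determined by an aperture index. We compute this index for
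mixed-norm Lebesgue spaces.
\end{abstract}

\section{Introduction}

A classical part of the real-variable theory of Hardy spaces is the
characterization of $H^p(\rn)$ by the $g_\lz^*$-function for
$\lz>\max\{1,2/p\}$; see \cite{fs72,fs82}. The weak type estimate at $\lz=2/p$
goes back to Fefferman \cite{f70}. Weighted versions were found by Muckenhoupt
and Wheeden \cite{mw74} and by Aguilera and Segovia \cite{as77}. For a single
weight, sufficient conditions can also be given in terms of its doubling order;
see Str\"omberg and Torchinsky \cite[Chapter IV]{st89}.

Ky \cite{ky} unified weighted Hardy spaces and Orlicz-Hardy spaces in the spaces
$H^\vz(\rn)$. Using the area function characterization of Hou, Yang and Yang
\cite{hyy}, Liang, Huang and Yang \cite[Theorem 4.8]{lhy} proved that $g_\lz^*$
characterizes $H^\vz(\rn)$ when
\begin{equation}\label{old}
\lz>2q(\vz)/i(\vz),
\end{equation}
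where $q(\vz)$ is the critical Muckenhoupt index and $i(\vz)$ the critical lower
type of $\vz$. They suggested that this range might be optimal. The most general
later result known to us is due to Chang, Wang, Yang and Zhang \cite{cwyz}, and
concerns the Hardy spaces $H_X(\rn)$ built on ball quasi-Banach function spaces
\cite{shyy}. By extrapolating the change of aperture estimates of
\cite{a11,mp17}, they obtained the range
\begin{equation}\label{old2}
\lz>\max\{1,2/s\},
\end{equation}
where $X^{1/s}$ is a ball Banach function space and the Hardy-Littlewood maximal
operator $M$ is bounded on its associate space. Both \eqref{old} and
\eqref{old2} are sufficient conditions only.

In this paper, we give a necessary and sufficient condition. Let $d(\vz)$ be the
infimum of all $b>0$ for which there exist a constant $K$ and a nonnegative
$h\in L^\vz(\rn)$ such that, for all balls $B$ and all $\az\ge1$,
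\begin{equation}\label{D}
\int_{\az B}\vz(x,t)\,dx\le K\int_B\vz(x,\az^bt)\,dx
\quad\text{whenever}\quad
\essinf_{\az B}h<t\le\az^{-b}\|\chi_B\|_{L^\vz}^{-1}.
\end{equation}
Our main result, Theorem \ref{main}, states that, for every growth function,
\[
g_\lz^*\ \text{characterizes}\ H^\vz(\rn)
\quad\Longleftrightarrow\quad \lz>2d(\vz)/n.
\]
It also states that $g_\lz^*$ is bounded from $H^\vz(\rn)$ to the weak space
$WL^\vz(\rn)$ if and only if \eqref{D} holds with $b=\lz n/2$ and some
$h\in WL^\vz(\rn)$.

The rest of the paper is arranged in the following way.

Section \ref{s2} studies an aperture inequality for finite families of balls.
We show that, on any ball quasi-Banach function space $X$, it holds exactly
above an index $d(X)$ (see Theorem \ref{open}). We then prove that
$d(L^\vz)=d(\vz)$ (see Theorem \ref{discrete}). For this we replace
$\ell^2$-sums by random maxima, using the classical max-stability of the
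Fr\'echet law. The function $h$ in \eqref{D}, and the selection argument that
produces it, are modeled on the embedding criteria for Musielak-Orlicz spaces
in \cite[Section 8]{m83}; see also \cite{d05}.

In Section \ref{s3}, we prove that the Peetre maximal function of order $b$
characterizes $H^\vz(\rn)$ if and only if $b>d(\vz)$ (see Theorem \ref{peetre}).

In Section \ref{s4}, we prove the main result and its counterpart for a general
space $X$, in which \eqref{old2} is replaced by the exact range $\lz>2d(X)/n$
(see Theorem \ref{general}).

Section \ref{s5} contains examples. They show that our range can be strictly
larger than both \eqref{old} and \eqref{old2}, and that $d(\vz)$ cannot be
replaced by either of two simpler doubling indices. They also give the exact
range for mixed-norm Hardy spaces.

We end with some notation. We write $A\ls B$ if $A\le CB$ with $C$ independent
of the main parameters, and $A\sim B$ if $A\ls B\ls A$. Balls $B=B(x_B,r_B)$ are
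open, $\az B:=B(x_B,\az r_B)$, and
\[
\oz_B(x):=(1+|x-x_B|/r_B)^{-1}.
\]
For $t>0$, we put $\phi_t:=t^{-n}\phi(\cdot/t)$. We usually omit $\rn$ from the
names of spaces.

\section{Preliminaries}\label{s2}

Subsection \ref{s2.1} collects the facts on growth functions that we need.
Subsections \ref{s2.2} and \ref{s2.3} treat the aperture inequality, and
Subsection \ref{s2.4} links it to Hardy spaces.

\subsection{Growth functions}\label{s2.1}

Let $\vz:\rn\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and
nondecreasing in $t$, with $\vz(x,0)=0$ and $\vz(x,t)>0$ for $t>0$. As in
\cite{ky}, we write $\vz\in\mathbb A_q$ if the weights $\vz(\cdot,t)$ are
locally integrable and belong to $A_q$, uniformly in $t>0$. We call $\vz$ a
\emph{growth function} if $\vz\in\mathbb A_q$ for some $q\in[1,\infty)$ and, for
some $p\in(0,1]$,
\begin{equation}\label{type}
\vz(x,st)\ls s^p\vz(x,t)\quad(s\le1),\qquad
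\vz(x,st)\ls s\vz(x,t)\quad(s\ge1).
\end{equation}
The infimum of such $q$ is $q(\vz)$, and the supremum of such $p$ is $i(\vz)$.
From now on, $\vz$ is a growth function. With $\vz(E,t):=\int_E\vz(x,t)\,dx$,
the $A_q$ condition gives
\begin{equation}\label{doub}
\vz(\az B,t)\ls\az^{nq}\vz(B,t)\qquad(\az\ge1).
\end{equation}

For a measurable function $f$, let
\[
\rho(f)=\rho_{L^\vz}(f):=\int_{\rn}\vz(x,|f(x)|)\,dx,\qquad
\rho_{WL^\vz}(f):=\sup_{t>0}\vz(\{|f|>t\},t).
\]
The space $Y\in\{L^\vz,WL^\vz\}$ is defined by the quasi-norm
$\|f\|_Y:=\inf\{u>0:\rho_Y(f/u)\le1\}$. By \eqref{type}, a set of functions is
bounded in $Y$ if and only if $\rho_Y$ is bounded on it. Also by \eqref{type},
\begin{equation}\label{layer}
\sum_{k\ge0}\vz(x,2^{-k}t)\ls\vz(x,t),\qquad
\rho(f)\sim\int_0^\infty\vz(\{|f|\ge t\},t)\,\frac{dt}t.
\end{equation}

\begin{defn}
Let $b>0$. We write $\vz\in\DD_b$ (resp.\ $\vz\in\WD_b$) if there exist $K>0$
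and a nonnegative $h\in L^\vz$ (resp.\ $h\in WL^\vz$) such that \eqref{D} holds
for all balls $B$ and all $\az\ge1$. Thus $d(\vz)=\inf\{b>0:\vz\in\DD_b\}$.
\end{defn}

Both classes increase with $b$, and $\DD_b\subset\WD_b$. By \eqref{type} and
\eqref{doub}, $\vz\in\DD_{nq/p}$ with $h=0$. Hence
\[
d(\vz)\le nq(\vz)/i(\vz).
\]
Membership in these classes is unchanged if $\vz$ is replaced by an equivalent
function: apply \eqref{D} at $ct$ for a small constant $c$, and replace $h$ by
$h/c$. By \cite[Lemma 4.1]{ky}, we may therefore assume that $\vz(x,\cdot)$ is
continuous and strictly increasing. The upper restriction on $t$ in \eqref{D}
then reads $\vz(B,\az^bt)\le1$.

We repeatedly use the \emph{covering lemma}: a finite collection of balls has a
disjoint subcollection such that each original ball $B$ meets a selected ball
$B'$ with $r_{B'}\ge r_B$. In this case, $B\subset3B'$ and $\oz_B\le3\oz_{B'}$.

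\subsection{An aperture inequality}\label{s2.2}

Following \cite{shyy}, a quasi-Banach space $X$ of measurable functions on $\rn$
is a \emph{ball quasi-Banach function space} if it contains $\chi_B$ for every
ball $B$, if $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and if $0\le f_m\uparrow f$
implies $\|f_m\|_X\uparrow\|f\|_X$ (the \emph{Fatou property}). Both $L^\vz$ and
$WL^\vz$ are such spaces.

A \emph{family} is a finite nonempty list $F=\{(a_j,B_j)\}_j$ of positive
numbers and balls, with repetitions allowed. Let
$F^{(\az)}:=\{(a_j,\az B_j)\}_j$ and, for $r\in\{2,\infty\}$ and $b>0$,
\[
\ca_rF(x):=\big\|\{a_j\chi_{B_j}(x)\}_j\big\|_{\ell^r},\qquad
\cp_r^bF(x):=\big\|\{a_j\oz_{B_j}(x)^b\}_j\big\|_{\ell^r}.
\]
Since $\oz_B^b\ls\sup_{k\ge0}2^{-kb}\chi_{2^kB}$, the Aoki-Rolewicz theorem and
the Fatou property give $\nu\in(0,1]$, depending on $X$, such that
\begin{equation}\label{sum}
\|\cp_r^bF\|_X^\nu\ls\sum_{k\ge0}2^{-kb\nu}\big\|\ca_rF^{(2^k)}\big\|_X^\nu.
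\end{equation}

\begin{defn}
The \emph{aperture index} of $X$ is
\[
d(X):=\inf_{\az>1}\frac{\log N_X(\az)}{\log\az}\in[0,\infty],
\quad\text{where}\quad
N_X(\az):=\sup_F\frac{\|\ca_2F^{(\az)}\|_X}{\|\ca_2F\|_X}.
\]
\end{defn}

The necessity part of the next theorem is a variant of the familiar fact that
the Neumann series of a positive operator diverges at its spectral radius.

\begin{thm}\label{open}
Let $X$ be a ball quasi-Banach function space and $b>0$. Then
\begin{equation}\label{ap}
\|\cp_2^bF\|_X\ls\|\ca_2F\|_X\quad\text{for all families }F
\end{equation}
if and only if $b>d(X)$.
\end{thm}

\begin{proof}
The function $N_X$ is nondecreasing and submultiplicative. So, if $b>d(X)$, then
$N_X(\az)\ls\az^{b'}$ for some $b'<b$, and \eqref{ap} follows from \eqref{sum}.

Conversely, assume \eqref{ap}. For an integer $m\ge1$, let
\[
R_mF:=\{(2^{-kb}a_j,2^kB_j)\}_{j,\ 0\le k\le m}.
\]
Since $\sum_{k\ge0}4^{-kb}\chi_{2^kB}\ls\oz_B^{2b}$, we have
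$\|\ca_2R_mF\|_X\le C\|\ca_2F\|_X$ with $C$ independent of $m$ and $F$. The
family $R_mR_mF$ contains $m+1$ copies of each pair $(2^{-mb}a_j,2^mB_j)$. Hence
\[
\sqrt{m+1}\,2^{-mb}\big\|\ca_2F^{(2^m)}\big\|_X
\le\|\ca_2R_mR_mF\|_X\le C^2\|\ca_2F\|_X.
\]
For $m+1>C^4$, this gives $N_X(2^m)<2^{mb}$, and so $d(X)<b$.
\end{proof}

\subsection{The Musielak-Orlicz aperture inequality}\label{s2.3}

We first pass from $\ell^2$ to $\ell^\infty$.

\begin{lem}\label{random}
Let $Y\in\{L^\vz,WL^\vz\}$ and $b>0$. The following estimates, each required for
all families $F$, are equivalent:
\begin{enumerate}
\item[\rm(a)] $\|\cp_2^bF\|_Y\ls\|\ca_2F\|_{L^\vz}$;
\item[\rm(b)] $\|\cp_\infty^bF\|_Y\ls\|\ca_2F\|_{L^\vz}$;
\item[\rm(c)] $\|\cp_\infty^bF\|_Y\ls\|\ca_\infty F\|_{L^\vz}$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (a) implies (b). Assume (b). For each $k\in\zz$, apply the covering
lemma to the balls $B_j$ with $2^k\le a_j<2^{k+1}$, and let $F'$ consist of all
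the selected pairs. Then $\cp_\infty^bF\le2\cdot3^b\cp_\infty^bF'$. A point lies
in at most one selected ball for each $k$, so $\ca_2F'\le2\ca_\infty F$. This
proves (c).

Assume (c), and let $\rho(\ca_2F)\le1$ and $G:=\cp_2^bF$. We must show that
$\rho_Y(G)\ls1$. Let $\xi_j$ be independent positive random variables with
$\mathbb P(\xi_j\le u)=\exp(-u^{-2})$ for $u>0$. Then $\mathbb E\xi_1<\infty$
and $\mathbb P(\xi_1\ge1)>1/2$. Multiplying distribution functions shows that,
for any $c_j\ge0$,
\begin{equation}\label{stable}
\max_j\xi_jc_j\quad\text{has the same law as}\quad
\xi_1\Big(\sum_jc_j^2\Big)^{1/2}.
\end{equation}
Put $F_\xi:=\{(\xi_ja_j,B_j)\}_j$. By \eqref{stable} and \eqref{type},
\[
\mathbb E\rho(\ca_\infty F_\xi)
=\int_{\rn}\mathbb E\vz(x,\xi_1\ca_2F(x))\,dx\le C\,\mathbb E(1+\xi_1)=:C_0.
\]
Thus $\rho(\ca_\infty F_\xi)\le8C_0$ with probability at least $7/8$.

Let $E_\xi:=\{x:\cp_\infty^bF_\xi(x)\ge G(x)\}$. By \eqref{stable}, each $x$
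belongs to $E_\xi$ with probability at least $1/2$. For a finite Borel measure
$\mu$, we therefore have $\mathbb E\mu(E_\xi)\ge\mu(\rn)/2$, and so
$\mu(E_\xi)\ge\mu(\rn)/4$ with probability at least $1/4$. The two events
intersect. By (c), there is an outcome $\xi$ such that
\[
\mu(\rn)\le4\mu(E_\xi)\quad\text{and}\quad\rho_Y(\cp_\infty^bF_\xi)\ls1,
\]
with a constant independent of $\mu$ and $F$. If $Y=L^\vz$, take
$d\mu=\vz(x,G(x))\chi_{B(0,R)}(x)\,dx$. If $Y=WL^\vz$, take
$d\mu=\vz(x,t)\chi_{\{G>t\}}(x)\,dx$. These measures are finite, because $G$ is
bounded and tends to $0$ at infinity. In both cases,
$\mu(E_\xi)\le\rho_Y(\cp_\infty^bF_\xi)$. Taking the supremum over $R$ or $t$,
we obtain $\rho_Y(G)\ls1$, which proves (a).
\end{proof}

\begin{lem}\label{suff}
{\rm(i)} If $\vz\in\WD_b$, then Lemma \ref{random}(c) holds with $Y=WL^\vz$.

{\rm(ii)} If $\vz\in\DD_b$, then Lemma \ref{random}(c) holds with $Y=L^\vz$ and
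any $b'>b$ in place of $b$.
\end{lem}

\begin{proof}
Let $h$ be as in \eqref{D}, and suppose that $U:=\ca_\infty F$ satisfies
$\rho(U)\le1$. Then $\vz(B_j,a_j)\le1$ for all $j$. Fix $t>0$, a set $I$ of
indices, and numbers $\az_j\ge1$ with $\az_j^bt\le a_j$ for $j\in I$. The balls
$\az_jB_j$ on which $\essinf h\ge t$ lie in $\{h\ge t\}$ up to a null set. To
the others we apply the covering lemma, \eqref{doub} and \eqref{D}. This gives
$J\subset I$ such that the balls $\{B_j\}_{j\in J}$ are disjoint and
\begin{equation}\label{cover}
\vz\Big(\bigcup_{j\in I}\az_jB_j,t\Big)
\ls\vz(\{h\ge t\},t)+\sum_{j\in J}\vz(B_j,\az_j^bt).
\end{equation}

For (i), take $I:=\{j:a_j>t\}$ and $\az_j:=(a_j/t)^{1/b}$. The union in
\eqref{cover} contains $\{\cp_\infty^bF>t\}$, and the last sum is at most
$\rho(U)$. Hence $\rho_{WL^\vz}(\cp_\infty^bF)\ls\rho_{WL^\vz}(h)+1$.

For (ii), fix $\az\ge1$ and take $I:=\{j:a_j\ge\az^bt\}$ and $\az_j:=\az$. Then
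\eqref{cover} yields
\[
\vz\big(\{\az^{-b}\ca_\infty F^{(\az)}\ge t\},t\big)
\ls\vz(\{h\ge t\},t)+\vz(\{U\ge\az^bt\},\az^bt).
\]
Integrating against $dt/t$ and using \eqref{layer}, we find that
$\rho(\az^{-b}\ca_\infty F^{(\az)})\ls\rho(h)+1$. Thus
$\|\ca_\infty F^{(\az)}\|_{L^\vz}\ls\az^b$, and (ii) follows from \eqref{sum}.
\end{proof}

\begin{lem}\label{nec}
If Lemma \ref{random}(c) holds with $Y=L^\vz$, then $\vz\in\DD_b$. If it holds
with $Y=WL^\vz$, then $\vz\in\WD_b$.
\end{lem}

\begin{proof}
Consider triples $(B,\az,t)$ with $\az\ge1$ and $t>0$. The \emph{level} of a
triple is the integer $k$ with $2^k\le t<2^{k+1}$. Call a finite set of triples
\emph{separated} if the balls $\az B$ of the triples of any one level are
disjoint. When $Y=WL^\vz$, we also require all its triples to have the same
level.

Let $\{(B_j,\az_j,t_j)\}_j$ be separated and $F:=\{(\az_j^bt_j,B_j)\}_j$. On
$\az_jB_j$ we have $2^b\cp_\infty^bF\ge t_j$. Therefore
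\[
\sum_j\vz(\az_jB_j,t_j)\ls\rho_Y(2^b\cp_\infty^bF).
\]
For $Y=L^\vz$ this follows from the first inequality in \eqref{layer}, and for
$Y=WL^\vz$ from disjointness and \eqref{type}. Also
$\rho(\ca_\infty F)\le\sum_j\vz(B_j,\az_j^bt_j)$. So, by (c), there is a
constant $K>0$ such that, for every separated set,
\begin{equation}\label{test}
\sum_j\vz(B_j,\az_j^bt_j)\le2\quad\Longrightarrow\quad
\sum_j\vz(\az_jB_j,t_j)\le K.
\end{equation}

Call a triple \emph{bad} if $\vz(B,\az^bt)\le1$ and
$\vz(\az B,t)>K\vz(B,\az^bt)$. For a separated set of bad triples, the first sum
in \eqref{test} is at most $1$. Otherwise, since each term is at most $1$, some
subset would have its first sum in $(1,2]$. Its second sum would then exceed
$K$, contradicting \eqref{test}. Consequently, the second sum in \eqref{test} is
at most $K$ for \emph{every} separated set of bad triples.

Let $\Omega_k$ be the union of the balls $\az B$ over all bad triples of level
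$k$. A compact subset of this open set is covered by finitely many of these
balls. The covering lemma, \eqref{doub} and inner regularity therefore give
\[
\sum_{k\in\zz}\vz(\Omega_k,2^k)\ls K\quad(Y=L^\vz),\qquad
\sup_{k\in\zz}\vz(\Omega_k,2^k)\ls K\quad(Y=WL^\vz).
\]
Let $h:=\sup_k2^{k+1}\chi_{\Omega_k}$. By \eqref{type}, for all $m\in\zz$,
\[
\vz(\{h>2^m\},2^m)\ls\sum_{k\ge m}2^{-(k-m)p}\vz(\Omega_k,2^k).
\]
Summing over $m$, or taking the supremum, shows that $h$ is finite almost
everywhere and that $h\in Y$. If $(B,\az,t)$ is bad, then $h>t$ on $\az B$.
Hence \eqref{D} holds with these $K$ and $h$.
\end{proof}

\begin{thm}\label{discrete}
We have $d(L^\vz)=d(\vz)$. The estimates of Lemma \ref{random} hold with
$Y=L^\vz$ if and only if $b>d(\vz)$, and with $Y=WL^\vz$ if and only if
$\vz\in\WD_b$.
\end{thm}

\begin{proof}
By Theorem \ref{open} and Lemma \ref{random}, the estimates with $Y=L^\vz$ hold
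exactly when $b>d(L^\vz)$. Lemma \ref{suff}(ii) then gives
$d(L^\vz)\le d(\vz)$, and Lemma \ref{nec} gives $d(\vz)\le d(L^\vz)$. The last
assertion follows from Lemmas \ref{suff}(i) and \ref{nec}.
\end{proof}

\subsection{Musielak-Orlicz Hardy spaces}\label{s2.4}

Let $m(\vz):=\lfloor n[q(\vz)/i(\vz)-1]\rfloor$. For $f\in\cs'$, let $f^*(x)$ be
the supremum of $|f*\eta_t(y)|$ over all $(y,t)$ with $|x-y|<t$ and all
$\eta\in\cs$ satisfying
\[
|\partial^\gamma\eta(z)|\le(1+|z|)^{-[m(\vz)+2](n+1)}
\qquad(z\in\rn,\ |\gamma|\le m(\vz)+1).
\]
The space $H^\vz$ consists of all $f\in\cs'$ with
$\|f\|_{H^\vz}:=\|f^*\|_{L^\vz}<\infty$. It is complete and embeds continuously
into $\cs'$; see \cite[Section 5]{ky}. We write $f\in\cs_0'$ if $f\in\cs'$
\emph{vanishes weakly at infinity}, that is, $f*\eta_t\to0$ in $\cs'$ as
$t\to\infty$ for each $\eta\in\cs$. Note that $\cs\subset\cs_0'$.

We call $\phi\in\cs$ \emph{admissible} if $\widehat\phi(0)=0$ and, for each
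$\xi\ne0$, there is $t>0$ with $\widehat\phi(t\xi)\ne0$. For such $\phi$ and
$\lz>0$, let
\begin{align*}
S(f)(x)&:=\Big[\int_0^\infty\!\int_{|x-y|<t}|f*\phi_t(y)|^2\,
\frac{dy\,dt}{t^{n+1}}\Big]^{1/2},\\
g_\lz^*(f)(x)&:=\Big[\int_0^\infty\!\int_{\rn}
\Big(\frac t{t+|x-y|}\Big)^{\lz n}|f*\phi_t(y)|^2\,
\frac{dy\,dt}{t^{n+1}}\Big]^{1/2}.
\end{align*}
Then $S(f)\le2^{\lz n/2}g_\lz^*(f)$. Part (i) of the next proposition is
\cite[Theorem 3.7]{lhy}. Part (ii) is due to \cite{hyy}; see also
\cite[Propositions 4.1 and 4.2]{lhy}.

\begin{prop}\label{known}
{\rm(i)} Let $\Psi\in C_c^\infty$ with $\int\Psi\ne0$, and let
$\Psi^*(f)(x):=\sup_{|x-y|<t}|f*\Psi_t(y)|$. Then
$\|f\|_{H^\vz}\sim\|\Psi^*(f)\|_{L^\vz}$ for all $f\in\cs'$.

{\rm(ii)} Let $\phi\in\cs$ be real, radial and supported in the closed unit
ball, with vanishing moments up to order $m(\vz)$ and
$\int_0^\infty|\widehat\phi(t\xi)|^2\,dt/t=1$ for $\xi\ne0$. Then
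$H^\vz=\{f\in\cs_0':S(f)\in L^\vz\}$ and $\|f\|_{H^\vz}\sim\|S(f)\|_{L^\vz}$ on
this space.
\end{prop}

We now attach a test function to each family. The estimates for these functions
are almost orthogonality arguments in the style of Frazier and Jawerth
\cite{fj90}. Let $\psi$ be the tensor product of $n$ copies of the Meyer wavelet
\cite{m92}, and let
\[
\cd:=\{B(2^ik,2^i):i\in\zz,\ k\in\zz^n\},\qquad
\psi_B(x):=\psi((x-x_B)/r_B).
\]
Then $\psi\in\cs$ is real, $\widehat\psi$ has compact support in
$\rn\setminus\{0\}$, and $\{r_B^{-n/2}\psi_B\}_{B\in\cd}$ is orthonormal in
$L^2$. Given $F=\{(a_j,B_j)\}_j$, choose $B_j'\in\cd$ with $B_j'\subset B_j$ and
$r_{B_j'}\sim r_{B_j}$, and define the finite sum
\[
f_F:=\sum_{B\in\cd}c_B\psi_B\in\cs,\quad\text{where}\quad
c_B:=\Big(\sum_{j:\,B_j'=B}a_j^2\Big)^{1/2}.
\]
Since $\oz_{B_j'}\sim\oz_{B_j}$, for every $b>0$ we have
\begin{equation}\label{lattice}
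(\cp_2^bF)^2\sim\sum_{B\in\cd}c_B^2\oz_B^{2b},\qquad
\cp_\infty^bF\ls\sup_{B\in\cd}c_B\oz_B^b.
\end{equation}
With $\theta(x):=\psi(-x)$, orthogonality gives
\begin{equation}\label{coef}
c_B=f_F*\theta_{r_B}(x_B).
\end{equation}

\begin{lem}\label{testf}
For every admissible $\phi$ and every $N>0$, we have $S(f_F)\ls\cp_2^NF$
pointwise, uniformly in $F$. Moreover, $\|f_F\|_{H^\vz}\ls\|\ca_2F\|_{L^\vz}$.
\end{lem}

\begin{proof}
Let $L:=2N+n+1$ and $\kappa(s):=\min\{s,s^{-L}\}$. The function
$\widehat\psi(\xi)\widehat\phi(s\xi)$ is supported in a fixed compact subset of
$\rn\setminus\{0\}$. Since $\widehat\phi(0)=0$, it and each of its derivatives
are $O(\kappa(s))$. Hence $|\psi*\phi_s(z)|\ls\kappa(s)(1+|z|)^{-L}$ and, by
scaling,
\[
|\psi_B*\phi_t(y)|\ls\kappa(t/r_B)\oz_B(y)^L.
\]
The sum of the right-hand side over $B\in\cd$ is bounded uniformly in $(y,t)$.
So the Cauchy-Schwarz inequality gives
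\[
|f_F*\phi_t(y)|^2\ls\sum_{B\in\cd}c_B^2\kappa(t/r_B)\oz_B(y)^{2N}.
\]
If $|x-y|<t$, then $\oz_B(y)\le(1+t/r_B)\oz_B(x)$. Since
$\int_0^\infty\kappa(s)(1+s)^{2N}\,ds/s<\infty$, the first assertion follows
from \eqref{lattice}. For the second, take $N>d(\vz)$ and use Proposition
\ref{known}(ii) and Theorem \ref{discrete}.
\end{proof}

To pass from distributions to families, we use the following sets. For a dyadic
cube $Q$ of side length $\ell(Q)$, let $B_Q$ be its inscribed ball and
\[
W_Q:=Q\times[2\sqrt n\,\ell(Q),4\sqrt n\,\ell(Q)).
\]
The sets $W_Q$ partition $\rn\times(0,\infty)$ and, for $(y,t)\in W_Q$,
\begin{equation}\label{whitney}
B_Q\subset B(y,t),\qquad\frac t{t+|x-y|}\sim\oz_{B_Q}(x)\quad(x\in\rn).
\end{equation}

\section{The Peetre maximal function characterization of $H^\vz(\rn)$}\label{s3}

Let $\Psi$ be as in Proposition \ref{known}(i) and $b>0$. The \emph{Peetre
maximal function} of $f\in\cs'$ is
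\[
\Psi_b^{**}(f)(x):=\sup_{y\in\rn,\ t>0}
\Big(\frac t{t+|x-y|}\Big)^b|f*\Psi_t(y)|.
\]
We first record a form of the uniform boundedness principle.

\begin{lem}\label{baire}
Let $T\in\{\Psi_b^{**},g_\lz^*\}$ and $Y\in\{L^\vz,WL^\vz\}$. If $T(f)\in Y$ for
all $f\in H^\vz$, then $\|T(f)\|_Y\ls\|f\|_{H^\vz}$.
\end{lem}

\begin{proof}
If $f_m\to f$ in $H^\vz$, then $f_m\to f$ in $\cs'$, and so
$T(f)\le\liminf_mT(f_m)$ pointwise. By the Fatou property, the sets
$\{f:\|T(f)\|_Y\le k\}$, $k\ge1$, are closed in $H^\vz$. By Baire's theorem, one
of them contains a ball. The conclusion follows because $T$ is sublinear.
\end{proof}

\begin{thm}\label{peetre}
Let $\vz$ be a growth function and $b>0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $b>d(\vz)$;
\item[\rm(ii)] $\|f\|_{H^\vz}\sim\|\Psi_b^{**}(f)\|_{L^\vz}$ for all $f\in\cs'$;
\item[\rm(iii)] $\Psi_b^{**}(f)\in L^\vz$ for all $f\in H^\vz$.
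\end{enumerate}
Moreover, $\Psi_b^{**}$ is bounded from $H^\vz$ to $WL^\vz$ if and only if
$\vz\in\WD_b$.
\end{thm}

\begin{proof}
Note that $\Psi^*(f)\le2^b\Psi_b^{**}(f)$. By Proposition \ref{known}(i), Lemma
\ref{baire} and Theorem \ref{discrete}, it suffices to show that $\Psi_b^{**}$
is bounded from $H^\vz$ to $Y\in\{L^\vz,WL^\vz\}$ if and only if the estimates
of Lemma \ref{random} hold.

Assume Lemma \ref{random}(c), and let $a_Q:=\sup_{(y,t)\in W_Q}|f*\Psi_t(y)|$.
By \eqref{whitney},
\[
\Psi_b^{**}(f)\ls\sup_Qa_Q\oz_{B_Q}^b,\qquad
\sup_Qa_Q\chi_{B_Q}\le\Psi^*(f).
\]
Applying (c) to finite sets of cubes and using the Fatou property, we obtain
$\|\Psi_b^{**}(f)\|_Y\ls\|f\|_{H^\vz}$.

Conversely, assume this bound. Choose $\delta>0$ such that
$\widehat\Psi(\delta\,\cdot)$ has no zero on the support of $\widehat\theta$.
Then $\theta=\Psi_\delta*\eta$ for some $\eta\in\cs$. By \eqref{coef}, for all
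$B\in\cd$ and $x\in\rn$,
\[
c_B\le\Psi_b^{**}(f_F)(x)\int_{\rn}
\Big(1+\frac{|x-y|}{\delta r_B}\Big)^b|\eta_{r_B}(x_B-y)|\,dy
\ls\Psi_b^{**}(f_F)(x)\,\oz_B(x)^{-b}.
\]
Thus $\cp_\infty^bF\ls\Psi_b^{**}(f_F)$ by \eqref{lattice}. Together with Lemma
\ref{testf}, this gives Lemma \ref{random}(b) and completes the proof.
\end{proof}

\section{The Littlewood-Paley $g_\lz^*$-function characterization of
$H^\vz(\rn)$}\label{s4}

The next lemma compares $g_\lz^*$ with $\cp_2^{\lz n/2}$ in both directions.

\begin{lem}\label{transfer}
Let $\phi$ be admissible, $\lz>0$ and $b:=\lz n/2$.

{\rm(i)} Let $X$ and $Y$ be ball quasi-Banach function spaces such that
$\|\cp_2^bF\|_Y\ls\|\ca_2F\|_X$ for all families $F$. Then
$\|g_\lz^*(f)\|_Y\ls\|S(f)\|_X$ for all $f\in\cs'$.

{\rm(ii)} We have $\cp_2^bF\ls g_\lz^*(f_F)$ pointwise, uniformly in $F$.
\end{lem}

\begin{proof}
(i) Let $a_Q^2:=\int_{W_Q}|f*\phi_t(y)|^2\,dy\,dt/t^{n+1}$. By \eqref{whitney},
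\[
[g_\lz^*(f)]^2\sim\sum_Qa_Q^2\oz_{B_Q}^{2b},\qquad
\sum_Qa_Q^2\chi_{B_Q}\le[S(f)]^2.
\]
Apply the hypothesis to finite sets of cubes and use the Fatou property.

(ii) By admissibility and compactness, there is $T>1$ such that the smooth
function $v(\xi):=\int_{1/T}^T|\widehat\phi(s\xi)|^2\,ds/s$ is positive on the
support of $\widehat\theta$. Let $\eta^{(s)}$ have Fourier transform
$\widehat\theta(\xi)\overline{\widehat\phi(s\xi)}/v(\xi)$ on that support and
$0$ elsewhere. Then $\{\eta^{(s)}\}_{1/T\le s\le T}$ is bounded in $\cs$, and
\[
\theta=\int_{1/T}^T\phi_s*\eta^{(s)}\,\frac{ds}s.
\]
From \eqref{coef} and the Cauchy-Schwarz inequality, it follows that
\[
c_B^2\ls\int_{r_B/T}^{Tr_B}\int_{\rn}|f_F*\phi_t(y)|^2\oz_B(y)^{2b+n+1}\,
\frac{dy\,dt}{t^{n+1}}.
\]
In this range of $t$, we have $\oz_B(x)\oz_B(y)\ls t/(t+|x-y|)$. Also, for fixed
$(y,t)$,
\[
\sum_{B\in\cd,\ t/T\le r_B\le Tt}\oz_B(y)^{n+1}\ls1.
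\]
Multiplying the bound for $c_B^2$ by $\oz_B(x)^{2b}$, summing over $B\in\cd$ and
using \eqref{lattice}, we obtain (ii).
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\vz$ be a growth function, $\phi$ as in Proposition \ref{known}(ii), and
$\lz>0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lz>2d(\vz)/n$;
\item[\rm(ii)] $H^\vz=\{f\in\cs_0':g_\lz^*(f)\in L^\vz\}$ and
$\|f\|_{H^\vz}\sim\|g_\lz^*(f)\|_{L^\vz}$ on this space;
\item[\rm(iii)] $g_\lz^*(f)\in L^\vz$ for all $f\in H^\vz$.
\end{enumerate}
Moreover, $g_\lz^*$ is bounded from $H^\vz$ to $WL^\vz$ if and only if
$\vz\in\WD_{\lz n/2}$.
\end{thm}

\begin{proof}
Let $b:=\lz n/2$ and $Y\in\{L^\vz,WL^\vz\}$. If Lemma \ref{random}(a) holds,
then $g_\lz^*$ is bounded from $H^\vz$ to $Y$, by Lemma \ref{transfer}(i) and
Proposition \ref{known}(ii). Conversely, if $g_\lz^*$ is so bounded, then Lemmas
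\ref{transfer}(ii) and \ref{testf} give
\[
\|\cp_2^bF\|_Y\ls\|g_\lz^*(f_F)\|_Y\ls\|f_F\|_{H^\vz}\ls\|\ca_2F\|_{L^\vz},
\]
which is Lemma \ref{random}(a). Theorem \ref{discrete} now yields the weak type
assertion. It also shows that (i) is equivalent to the boundedness of $g_\lz^*$
from $H^\vz$ to $L^\vz$. This boundedness implies (ii), by
$S(f)\ls g_\lz^*(f)$ and Proposition \ref{known}(ii). Finally, (ii) implies
(iii), and (iii) implies the boundedness by Lemma \ref{baire}.
\end{proof}

For a general space $X$, the exact range is given by the aperture index. The
only hypothesis below excludes the case in which the inequality is vacuous.

\begin{thm}\label{general}
Let $X$ be a ball quasi-Banach function space, $\phi$ admissible and $\lz>0$.
Assume that $0<\|S(f_0)\|_X<\infty$ for some $f_0\in\cs_0'$. Then
\begin{equation}\label{gS}
\|g_\lz^*(f)\|_X\ls\|S(f)\|_X\quad\text{for all }f\in\cs_0'
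\end{equation}
if and only if $\lz>2d(X)/n$.
\end{thm}

\begin{proof}
Let $b:=\lz n/2$. Sufficiency follows from Theorem \ref{open} and Lemma
\ref{transfer}(i).

Assume \eqref{gS}. The continuous function $(y,t)\mapsto f_0*\phi_t(y)$ is not
identically zero, so $g_\lz^*(f_0)(x)\ge c(1+|x|)^{-b}$ for some $c>0$. Hence
$(1+|\cdot|)^{-b}\in X$, and $\|\cp_2^bF\|_X<\infty$ for every $F$. For $R\ge1$,
we have $\oz_B\le1/R$ outside $RB$. Lemmas \ref{transfer}(ii) and \ref{testf},
together with \eqref{gS}, therefore give
\[
\|\cp_2^bF\|_X\ls\|\cp_2^{b+1}F\|_X
\ls\|\ca_2F^{(R)}\|_X+R^{-1}\|\cp_2^bF\|_X,
\]
with constants independent of $R$ and $F$. Fix $R$ so large that the last term
can be absorbed. Apply the resulting inequality to $F^{(1/R)}$, and note that
$\cp_2^bF\le R^b\cp_2^bF^{(1/R)}$. This proves \eqref{ap}, so $b>d(X)$ by
Theorem \ref{open}.
\end{proof}

In particular, whenever a nonzero space $H_X$ is characterized by the area
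function, as it is under the assumptions of \cite{cwyz}, it is characterized by
$g_\lz^*$ if and only if $\lz>2d(X)/n$.

\section{Examples}\label{s5}

Apply Theorem \ref{discrete} to $F=\{(1,B)\}$. Since
$\|\chi_E\|_{WL^\vz}=\|\chi_E\|_{L^\vz}$, we see that $\vz\in\WD_b$ implies
\begin{equation}\label{ball}
\|\chi_{\az B}\|_{L^\vz}\ls\az^b\|\chi_B\|_{L^\vz}
\quad\text{for all }B\text{ and }\az\ge1.
\end{equation}
On the other hand, $\vz\in\DD_b$ follows from
\begin{equation}\label{modular}
\vz(\az B,t)\ls\vz(B,\az^bt)\quad\text{for all }B,\ \az\ge1\text{ and }t>0.
\end{equation}
Let $d_-(\vz)$ and $d_+(\vz)$ be the infima of the $b$ for which \eqref{ball}
and \eqref{modular}, respectively, hold. Then
\[
d_-(\vz)\le d(\vz)\le d_+(\vz)\le nq(\vz)/i(\vz).
\]

\begin{ex}
Let $\vz(x,t)=w(x)t^p$ with $w\in A_\infty$ and $p\in(0,1]$. Both \eqref{ball}
and \eqref{modular} say that $w(\az B)\ls\az^{bp}w(B)$. So the exact range is
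$\lz>2D/(np)$, where $D$ is the infimum of the $\gamma$ with
$w(\az B)\ls\az^\gamma w(B)$. The weak type estimate holds at $\lz=2D/(np)$ if
and only if this infimum is attained. As noted in the introduction, the
sufficiency of doubling conditions is classical in this case.

For Ky's function $\vz(x,t)=t/[\log(e+|x|)+\log(e+t)]$, we have
$q(\vz)=i(\vz)=1$ and $\|\chi_{B(0,1/\az)}\|_{L^\vz}\sim(\az^n\log\az)^{-1}$ for
$\az\ge2$. Hence $d(\vz)=n$, and \eqref{ball} fails for $b=n$. The exact range
is $\lz>2$, and even the weak type estimate fails at $\lz=2$.
\end{ex}

In the next two examples, $p\in(0,1)$ and $a:=n(1/p-1)$, so that $n+a=n/p$.

\begin{ex}
Let $n\ge2$, $w(x):=(1+|x_1|)^a$ and $\vz(x,t):=w(x)\min\{t,t^p\}$. We claim
that $d(\vz)=n/p$. Put $b:=n/p$. Since $\|\chi_{B(0,R)}\|_{L^\vz}\sim R^b$ for
$R\ge1$, we have $d(\vz)\ge b$. For the converse, note that
\[
w(\az B)\ls\az^n\min\{\az,1+\az r_B\}^aw(B).
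\]
Let $\vz(B,\az^bt)\le1$. If $\az^bt\le1$, then
$\vz(\az B,t)\ls\az^btw(B)=\vz(B,\az^bt)$. If $\az^bt>1$, then
$|B|\az^nt^p\le1$, so $\az r_B\ls t^{-1/b}$. Since $a/b=1-p$, we get
\[
\vz(\az B,t)\ls\az^n\max\{1,t^{p-1}\}\min\{t,t^p\}w(B)
=\az^nt^pw(B)=\vz(B,\az^bt).
\]
Thus $\vz\in\DD_b$ with $h=0$. The exact range is $\lz>2/p$, and the weak type
estimate holds at $\lz=2/p$.

Here $q(\vz)=1+a$ and $i(\vz)=p$, so \eqref{old} requires $\lz>2(1+a)/p$. This
threshold exceeds the true one by the factor $1+a$, which is unbounded as
$p\to0$. Next, let $s$ be as in \eqref{old2} for $X=L^\vz$, with any equivalent
quasi-norm. By duality, the boundedness of $M$ on $(X^{1/s})'$ implies
$\|\chi_B\|_X^s\ls(|B|/|E|)\|\chi_E\|_X^s$ for $E\subset B$. Taking $B=B(0,R)$,
$E=B\cap\{|x_1|<1\}$ and $R\to\infty$ gives $s(1+a)\le1$. So \eqref{old2}
requires at least $\lz>2(1+a)$, and $2(1+a)>2/p$.
\end{ex}

\begin{ex}
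For $Z=\zz^n$ or $Z=\{0\}$, let
\[
w(x):=\min\{1,\dist(x,Z)\}^a,\qquad\vz(x,t):=w(x)\max\{t,t^p\}.
\]
We show that $d_-(\vz)=n/p$ and $d_+(\vz)=n/p^2$ in both cases, whereas
\[
d(\vz)=n/p^2\quad(Z=\zz^n),\qquad d(\vz)=n/p\quad(Z=\{0\}).
\]
So the two simpler indices, even together, do not determine the range of $\lz$.

We have $w(B)\sim r_B^n\min\{1,r_B+\dist(x_B,Z)\}^a$. Hence $w\in A_\infty$ and
$w(\az B)\ls\az^{n/p}w(B)$, which gives $d_+(\vz)\le n/p^2$. Also
$\|\chi_B\|_{L^\vz}\sim w(B)$ for $r_B\le1$, and
$\|\chi_B\|_{L^\vz}\sim r_B^{n/p}$ for $r_B\ge1$. This gives $d_-(\vz)=n/p$. For
$z\in Z$, $B=B(z,1/\az)$ and $t=\az^{-b}$,
\begin{equation}\label{dip}
\vz(\az B,t)\sim\az^{-bp},\qquad\vz(B,\az^bt)\sim\az^{-n/p}.
\end{equation}
Thus $d_+(\vz)=n/p^2$.

Let $Z=\zz^n$ and $\vz\in\DD_b$. Since $h\in L^\vz$, for each $\az$ there is
$z\in Z$ with $\essinf_{B(z,1)}h<\az^{-b}$. For large $\az$, condition \eqref{D}
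therefore applies to the triple in \eqref{dip}. This forces $b\ge n/p^2$.

Let $Z=\{0\}$, $b>n/p$ and $\vz(B,\az^bt)\le1$. If $t\ge1$, then
$\vz(\az B,t)\ls\az^{n/p}tw(B)\le\vz(B,\az^bt)$. If $r_B\ge1$ or $|x_B|\ge1$,
then $w(\az B)\ls\az^nw(B)$, and again $\vz(\az B,t)\ls\vz(B,\az^bt)$. In the
remaining case, $t<1$ and $\az^bt\le1/w(B)\ls r_B^{-b}$, so
$t\le C(1+|x|)^{-b}$ on $\az B$. Hence \eqref{D} holds with
$h:=C(1+|\cdot|)^{-b}\in L^\vz$.
\end{ex}

\begin{ex}
Let $X=L^{\vec p}$ with $\vec p\in(0,\infty)^n$, where the $L^{p_1}$-norm in
$x_1$ is taken first and the $L^{p_n}$-norm in $x_n$ last. Put $p_0:=2$ and
$m_l:=\min\{p_0,\dots,p_l\}$. We claim that
\[
d(L^{\vec p})=\sum_{l=1}^n\frac1{m_l}.
\]
The space $H^{\vec p}$ is characterized by the area function \cite{cwyz}. So, by
Theorem \ref{general}, its exact range is $\lz>\frac2n\sum_l1/m_l$, whereas
\eqref{old2} gives $\lz>2/m_n$. Exponents of this form also occur in the maximal
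inequalities of Johnsen and Sickel \cite{js08}.

For the upper bound, let $M_l$ be the maximal operator in the variable $x_l$,
and let $0<s<m_l$. If a box $R'$ is obtained from a box $R$ by dilating its
$l$th side by $\beta\ge1$, then $\chi_{R'}\le(\beta M_l\chi_R)^{1/s}$. Bagby's
theorem \cite{b75} says that the maximal operator is bounded on
$L^r(\mathbb R;L^{\vec u})$ when all the exponents lie in $(1,\infty)$. We apply
it with $x_{l+1},\dots,x_n$ fixed, $r=p_l/s$ and
$\vec u=(p_0/s,\dots,p_{l-1}/s)$, the first inner variable being the index $j$.
It shows that dilating the $l$th sides of boxes $R_j$ by $\beta$ multiplies
$\|(\sum_ja_j^2\chi_{R_j})^{1/2}\|_X$ by at most $C\beta^{1/s}$. Start from the
cubes inscribed in the balls of a family, and dilate each side in turn by
$\beta=\sqrt n\,\az$. This yields $d(X)\le\sum_l1/m_l$.

For the lower bound, let $\sigma(l)$ be the least $i\in\{0,\dots,l\}$ with
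$p_i=m_l$. Put
\[
L:=\{l\in\{1,\dots,n\}:\sigma(l)<l\},\qquad L_i:=\{l\in L:\sigma(l)=i\},
\]
and note that $\sigma(l)\notin L$ for all $l$. Let $e_1,\dots,e_n$ be the
standard basis, $e_0:=0$, and $N\ge2$ an integer. For $k\in\{0,\dots,N-1\}^L$,
set
\[
z_k:=\sum_{l\in L}k_l\big(e_l+N^le_{\sigma(l)}\big).
\]
The cubes $Q_k:=z_k+[0,1)^n$ are disjoint. Let $F$ consist of their inscribed
balls, each with coefficient $1$. The union of the cubes is described by
\[
x_l\in[0,N)\quad(l\in L),\qquad
x_i-\sum_{l\in L_i}\lfloor x_l\rfloor N^l\in[0,1)\quad(i\notin L,\ i\ge1).
\]
The $i$th condition involves only $x_i,\dots,x_n$. Integrating in order, we get
$\|\ca_2F\|_X\le\prod_{l\in L}N^{1/p_l}$.

For $\az:=4\sqrt nN$, the dilated balls contain the cubes $z_k+[-N,N]^n$. For
$1\le i\le n$, let $E_i:=\bigcup_k\big(\sum_{l\in L_i}k_lN^l+[0,N)\big)$, so that
$|E_i|=N^{1+\#L_i}$. Each point of $E_1\times\dots\times E_n$ lies in at least
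$N^{\#L_0}$ of the dilated balls. Therefore
\[
\|\ca_2F^{(\az)}\|_X\ge\prod_{i=1}^nN^{1/p_i}\prod_{l\in L}N^{1/m_l}.
\]
Since $p_i=m_i$ for $i\notin L$, it follows that
$N_X(4\sqrt nN)\ge N^{\sum_l1/m_l}$. As $N_X(\az)\ls\az^b$ for every $b>d(X)$,
letting $N\to\infty$ proves the claim.
\end{ex}

\begin{thebibliography}{99}

\bibitem{as77} N. Aguilera and C. Segovia, Weighted norm inequalities relating
the $g_\lz^*$ and the area functions, Studia Math. 61 (1977), 293--303.

\bibitem{a11} P. Auscher, Change of angle in tent spaces, C. R. Math. Acad. Sci.
Paris 349 (2011), 297--301.

\bibitem{b75} R. J. Bagby, An extended inequality for the maximal function,
Proc. Amer. Math. Soc. 48 (1975), 419--422.

\bibitem{cwyz} D.-C. Chang, S. Wang, D. Yang and Y. Zhang, Littlewood-Paley
characterizations of Hardy-type spaces associated with ball quasi-Banach
function spaces, Complex Anal. Oper. Theory 14 (2020), Paper No. 40;
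arXiv:1911.04953.

\bibitem{d05} L. Diening, Maximal function on Musielak-Orlicz spaces and
generalized Lebesgue spaces, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem{f70} C. Fefferman, Inequalities for strongly singular convolution
operators, Acta Math. 124 (1970), 9--36.

\bibitem{fs72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.

\bibitem{fs82} G. B. Folland and E. M. Stein, Hardy Spaces on Homogeneous
Groups, Princeton University Press, 1982.

\bibitem{fj90} M. Frazier and B. Jawerth, A discrete transform and
decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{hyy} S. Hou, D. Yang and S. Yang, Lusin area function and molecular
characterizations of Musielak-Orlicz Hardy spaces and their applications,
Commun. Contemp. Math. 15 (2013), 1350029; arXiv:1201.1945.

\bibitem{js08} J. Johnsen and W. Sickel, On the trace problem for
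Lizorkin-Triebel spaces with mixed norms, Math. Nachr. 281 (2008), 669--696.

\bibitem{ky} L. D. Ky, New Hardy spaces of Musielak-Orlicz type and boundedness
of sublinear operators, Integral Equations Operator Theory 78 (2014), 115--150;
arXiv:1103.3757.

\bibitem{lhy} Y. Liang, J. Huang and D. Yang, New real-variable
characterizations of Musielak-Orlicz Hardy spaces, J. Math. Anal. Appl. 395
(2012), 413--428; arXiv:1201.4062.

\bibitem{mp17} J. M. Martell and C. Prisuelos-Arribas, Weighted Hardy spaces
associated with elliptic operators. Part I: Weighted norm inequalities for
conical square functions, Trans. Amer. Math. Soc. 369 (2017), 4193--4233.

\bibitem{m92} Y. Meyer, Wavelets and Operators, Cambridge University Press,
1992.

\bibitem{mw74} B. Muckenhoupt and R. L. Wheeden, Norm inequalities for the
Littlewood-Paley function $g_\lz^*$, Trans. Amer. Math. Soc. 191 (1974),
95--111.

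\bibitem{m83} J. Musielak, Orlicz Spaces and Modular Spaces, Lecture Notes in
Math. 1034, Springer, 1983.

\bibitem{shyy} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball
quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{st89} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces,
Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
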